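# Symmetrization and the first eigenvalue of Dirac operators. Application to screened molecules and weak $L^p$ potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp symmetrization inequality for the first min-max level of the Dirac operator, in every dimension $d\ge2$ and at nonnegative energies. For a class of radial potentials $U$ which are convex in $\log|x|$, no potential majorized by $U$ has a lower first level than $U$. The class contains screened Coulomb potentials up to the critical charge, as well as power laws. We deduce the united atom inequality for molecules with screened nuclei, and the optimal lower bound on the first level in terms of the weak $L^p$ norm of the potential, for all $p\ge d$.

**AMS Subject Classification:** 81Q10; 35P15, 49R05, 35Q40.

**Keywords:** Dirac operators, spectral gaps, min-max, rearrangements, screened Coulomb potentials, Hardy inequalities.

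## 1. Introduction

Schwarz symmetrization of an attractive potential lowers the ground state energy of a Schrödinger operator. This paper establishes an inequality of the same kind in the spectral gap of the Dirac operator.

Let $d\ge2$ and let $\sigma_1,\dots,\sigma_d$ be Hermitian $N\times N$ matrices with $\sigma_j\sigma_k+\sigma_k\sigma_j=2\delta_{jk}$. We set
$$D=-i\sigma\cdot\nabla,\qquad H_0=\begin{pmatrix}1&D\\ D&-1\end{pmatrix}=-i\alpha\cdot\nabla+\beta,\qquad \nu_c=\frac{d-1}2 .$$
With the Pauli matrices, $H_0$ is the usual Dirac operator if $d=3$, and the direct sum of the two usual two-component operators if $d=2$. The number $\nu_c$ is the critical Coulomb charge.

For $0\le V\in L^1_{\rm loc}(\mathbb R^d)$ and $E>-1$, consider the form
$$Q_{E,V}(\varphi)=\int_{\mathbb R^d}\Big(\frac{|D\varphi|^2}{1+E+V}+(1-E-V)|\varphi|^2\Big)dx,\qquad \varphi\in C_c^\infty(\mathbb R^d,\mathbb C^N).$$
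It is nonincreasing in $E$ and in $V$. Dolbeault, Esteban and Séré [9] showed that the first level $\lambda_1(V)$ of Talman's min-max [18] for $H_0-V$ is characterized by
$$\lambda_1(V)\ge E\iff Q_{E,V}\ge0 ,$$
and we take this as its definition. When $V\in L^2_{\rm loc}$, $\operatorname{ess\,inf}V=0$ and $\lambda_1(V)>-1$, this level is the lowest point above $-1$ of the spectrum of the distinguished self-adjoint extension of $H_0-V$ [10, Theorem 1].

Radial functions are identified with functions of $r=|x|$. If $U$ is radial and nonincreasing, we write $V\prec U$ when $V\ge0$ and
$$\int_\Omega V\,dx\le\int_{\Omega^*}U\,dx\qquad\text{for every set $\Omega$ of finite measure},$$
where $\Omega^*$ is the centered ball of the same volume. This holds for every rearrangement of $U$, and for every average of rearrangements of $U$.

Now fix $E\in[0,1)$. Let $U\in C^1(0,\infty)$ be nonnegative, not identically zero, locally integrable on $\mathbb R^d$, and such that $U(r)\to0$ as $r\to\infty$. We make two assumptions on its shape:

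- **(i)** $rU'(r)$ is nondecreasing, that is, $U$ is a convex function of $\log r$.
- **(ii)** If $r(U(r)+E)\ge\nu_c$ holds at some radius, then it holds at all larger radii.

The third assumption is a one-dimensional inequality:

- **(iii)** $Q_{E,U}(\varphi)\ge0$ for all $\varphi\in C_c^\infty(\mathbb R^d,\mathbb C^N)$ which depend only on $|x|$.

**Theorem 1.1.** *Under assumptions (i)–(ii)–(iii),*
$$\lambda_1(V)\ge E\qquad\text{for every }V\prec U .$$
*In particular, if $U$ satisfies (i), satisfies (ii) for all $E\in[0,1)$, and $\lambda_1(U)\ge0$, then*
$$\min_{V\prec U}\lambda_1(V)=\lambda_1(U).$$

Thus $\lambda_1(V)\ge\lambda_1(V^*)$ whenever the symmetric decreasing rearrangement $V^*$ is such a function $U$. Nothing is assumed on the geometry of $V$. Conditions (i) and (ii) hold for the Coulomb, Yukawa and Thomas–Fermi potentials up to the critical charge. They also hold for all positive combinations of the powers $r^{-s}$, $0<s\le1$.

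The nonrelativistic arguments do not apply here. Spin-orbit coupling prevents the replacement of $\varphi$ by $|\varphi|$. Moreover $Q_{E,V}$ is convex in $V$, so its positivity does not pass automatically to averages of potentials.

Esteban, Lewin and Séré [12] conjectured that, in dimension three, a point nucleus minimizes $\lambda_1$ among all charge distributions of given total charge at most $1$. This was recently proved by Ammari and Qiu [2], together with the characterization of equality, and theirs is the closest earlier result. Their method is a two-center resolvent estimate in prolate spheroidal coordinates, which relies on the exact form of the Coulomb potential. Theorem 1.1 contains their inequality, though not the equality case. It extends that inequality to other kernels, to all dimensions $d\ge2$, and from mixtures of translates to arbitrary rearrangements.

Dolbeault, Gontier, Pizzichillo and Van Den Bosch [11] studied Keller's problem of minimizing $\lambda_1(V)$ at fixed $L^p$ norm, and raised the question of the symmetry of optimal potentials. At nonnegative energies, Theorem 1.1 solves the corresponding problem in weak $L^p$. Comparison theorems between two radial potentials can be found in [14], and a Faber–Krahn inequality for planar Dirac operators on domains in [3].

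We do not obtain $\lambda_1(V)\ge\lambda_1(V^*)$ for arbitrary $V$, nor at negative energies, and we do not settle the $L^p$ question of [11]. Section 5.3 explains where the method stops.

The proof does not symmetrize spinors. We replace the part of $U$ inside a ball of radius $R$ by an explicit potential, and we follow the worst rearrangement as $R$ increases. Section 2 contains the estimate on eigenfunctions which makes this deformation monotone. The deformation is carried out in Section 3, and Theorem 1.1 is deduced in Section 4. Section 5 is devoted to applications. Standard facts on rearrangements are taken from [5, Chapter 2] and [6].

## 2. A level-set estimate for eigenfunctions

For $\mu>0$ we put $\kappa=\frac d{d-1}$, $\gamma=2+\frac d\mu$, $k=\gamma/\kappa$, and
$$W_\mu=\frac{\gamma\mu^2}{\mu^2+r^2}-1,\qquad \rho_\mu=\Big(1+\frac{r^2}{\mu^2}\Big)^{1-\gamma\mu},\qquad c=\frac{\mu^2-r^2}{\mu^2+r^2},\qquad \xi=\frac{\mu r}{\mu^2+r^2},\qquad \omega=r^{d-1}\rho_\mu\,\xi .$$
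For a unit vector $e\in\mathbb C^N$, the spinor $(1+r^2/\mu^2)^{-\gamma\mu/2}\,(e,\ i\sigma\cdot x\,e/\mu)$ solves $H_0\psi=W_\mu\psi$ and has density $\rho_\mu$. Explicit solutions of this type occur at the bottom of the gap in [11]. Direct computations give
$$c^2+4\xi^2=1,\qquad -\frac{\rho_\mu'}{2\rho_\mu}=\Big(k+\frac2d\Big)\xi,\qquad \omega'=r^{d-1}\rho_\mu\,(W_\mu c-1),\tag{1}$$
$$\gamma\,(W_\mu c-1)=W_\mu^2-1-\gamma^2\xi^2,\qquad \mu\,\partial_\mu W_\mu=1-W_\mu c .\tag{2}$$

**Proposition 2.1.** *Let $E\ge0$, $0\le g\le1$ and $0<R\le\mu$. Let $P\ge0$ be radial and nonincreasing, with $P=W_\mu-E$ on $[0,R)$. Suppose that $V\prec P$, that $\psi\in H^1(\mathbb R^d,\mathbb C^{2N})$ solves $H_0\psi=(E+gV)\psi$, and that $\rho=|\psi|^2$ satisfies*
$$\int V\rho\,dx=\int P\rho^*\,dx .\tag{3}$$
*Then*
$$\int_0^R\omega\,\Big(\frac{\rho^*}{\rho_\mu}\Big)'dr\ \ge\ 0 .\tag{4}$$

The proof combines the level-set method of Talenti and Chiti [17, 8] with the refined Kato inequality behind Hijazi's estimate [15, 7]. The latter was used for zero modes in [13]. The mass couples the density to a second vector field, and the main point is to control the two fluxes together.

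Write $W=E+gV$, which is bounded and nonnegative. By elliptic bootstrap, $\psi\in W^{1,p}$ for all $2\le p<\infty$. Hence $\rho\in H^1\cap L^1\cap L^\infty$, and $\rho^*$ is absolutely continuous on $[0,R]$. Define
$$\eta=\langle\psi,\beta\psi\rangle,\qquad X_j=\tfrac12\langle\psi,i\alpha_j\beta\psi\rangle,\qquad Y=\tfrac12\nabla\rho+\tfrac2dX .$$
Quotients by $\rho$ are understood to vanish where $\rho=0$.

**Lemma 2.2.** *The divergences of $X$ and $Y$ belong to $L^1$, and*
$$\eta^2+4|X|^2\le\rho^2,\qquad \operatorname{div}X=W\eta-\rho,\qquad -\operatorname{div}Y\le\frac{W^2-1}{\kappa}\,\rho-\kappa\,\frac{|Y|^2}{\rho}.\tag{5}$$

*Proof.* The first inequality holds because $\beta,i\alpha_1\beta,\dots,i\alpha_d\beta$ are anticommuting Hermitian involutions. The formula for $\operatorname{div}X$ follows from $-i\alpha\cdot\nabla\psi=(W-\beta)\psi$.

Let $T_j=\partial_j\psi-\frac1d\alpha_j(\alpha\cdot\nabla\psi)$. Then
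$$\sum_j\alpha_jT_j=0,\qquad |T|^2=|\nabla\psi|^2-\tfrac1d|\alpha\cdot\nabla\psi|^2,\qquad \operatorname{Re}\langle\psi,T_j\rangle=Y_j .$$
The first relation gives $|T_1|^2\le(d-1)\sum_{j\ge2}|T_j|^2$, that is $\kappa|T_1|^2\le|T|^2$, in any orthonormal frame. Choosing the first axis along $Y$, we get $\kappa|Y|^2\le\rho|T|^2$.

For every $\psi\in H^1$ one has, by density,
$$\sum_j\partial_j\operatorname{Re}\langle\psi,\partial_j\psi-\alpha_j(\alpha\cdot\nabla\psi)\rangle=|\nabla\psi|^2-|\alpha\cdot\nabla\psi|^2 .$$
In our case the field on the left is $\frac12\nabla\rho+2X=Y+\frac2\kappa X$, and $|\alpha\cdot\nabla\psi|^2=(W^2+1)\rho-2W\eta$. Therefore $\operatorname{div}Y=|T|^2-(W^2-1)\rho/\kappa$. $\square$

*Proof of Proposition 2.1.*

*First step: integration over level sets.* Choose a set $\Omega$ with $|\Omega|=|B_R|$ and $\{\rho>\rho^*(R)\}\subset\Omega\subset\{\rho\ge\rho^*(R)\}$. By Ryff's theorem there is a map $\mathsf r:\Omega\to(0,R)$ such that $\rho=\rho^*\circ\mathsf r$ a.e. and $|\{\mathsf r<r\}|=|B_r|$. For $f\in L^1(\Omega)$, define $[f]\in L^1(0,R)$ by
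$$\int_{\{\mathsf r<r\}}f\,dx=|\mathbb S^{d-1}|\int_0^r[f]\,dr' .$$
Thus $[f]$ is $r^{d-1}$ times the conditional average of $f$ given $\mathsf r=r$. We put
$$n=[\rho]=r^{d-1}\rho^*,\qquad M(r)=\int_0^r[\operatorname{div}X],\qquad L(r)=-\int_0^r[\operatorname{div}Y].$$

We call *plateau* a level set of $\rho$ of positive measure, and also the corresponding interval of radii. Both $\nabla\rho$ and ${\rho^*}'$ vanish a.e. on plateaus, and $\rho^*$ is injective outside them.

Test $\operatorname{div}X$ and $\operatorname{div}Y$ against $F(\rho)$, where $F$ is any Lipschitz function vanishing on $[0,\rho^*(R)]$. Integrating by parts in $x$ on one side and in $r$ on the other, we find that, for a.e. $r$,
$$[X\cdot\nabla\rho]={\rho^*}'M,\qquad [Y\cdot\nabla\rho]=-{\rho^*}'L,\qquad\text{hence}\qquad [|\nabla\rho|^2]=-2{\rho^*}'\Big(L+\frac2dM\Big).$$

The Pólya–Szegő inequality, applied to the truncations of $\rho$ between two levels, gives $[|\nabla\rho|^2]\ge r^{d-1}|{\rho^*}'|^2$ a.e. Let
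$$u=\frac{r^{d-1}|{\rho^*}'|^2}{[|\nabla\rho|^2]}\quad\text{where }{\rho^*}'\ne0,\qquad u=0\quad\text{elsewhere}.$$
Then $0\le u\le1$ and, by the Cauchy–Schwarz inequality,
$$-\tfrac12r^{d-1}{\rho^*}'=u\Big(L+\frac2dM\Big),\qquad \Big[\frac{|X|^2}\rho\Big]\ge u\,\frac{M^2}n,\qquad \Big[\frac{|Y|^2}\rho\Big]\ge u\,\frac{L^2}n .\tag{6}$$

*Second step: the potential on the level sets.* For $t>0$, define $r_t$ by $|B_{r_t}|=|\{\rho>t\}|$. The function $t\mapsto\int_{B_{r_t}}P-\int_{\{\rho>t\}}V$ is nonnegative and right-continuous. By (3) its integral vanishes, so it is identically zero.

Apply the definition of $V\prec P$ to the union of $\{\rho>t\}$ with a subset of $\{\rho\le t\}$. This shows that the restriction of $V$ to $\{\rho\le t\}$ is majorized by the restriction of $P$ to $\{r>r_t\}$. In particular, $V\le P(r_t)$ a.e. on $\{\rho\le t\}$. Letting rational values of $t$ decrease to $\rho(x)$, we obtain
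$$0\le W\le W_\mu\circ\mathsf r\qquad\text{a.e. in $\Omega$ outside the plateaus.}\tag{7}$$
On a plateau $S=\{\rho=t\}$ with $t>\rho^*(R)$, the same majorization and the Hardy–Littlewood–Pólya inequality give
$$\int_SW\le\int_SW_\mu\circ\mathsf r,\qquad \int_SW^2\le\int_S(W_\mu\circ\mathsf r)^2 .\tag{8}$$

*Third step: linear inequalities for the fluxes.* We measure the deviation from the explicit solution by
$$m=M-n\xi,\qquad \ell=\frac Lk-n\xi,\qquad y(r)=-\int_0^r\omega\,\Big(\frac{\rho^*}{\rho_\mu}\Big)' .$$
Our goal is $y(R)\le0$. Put $s=(1-u)\,n\,\xi^2\ge0$ and
$$\Phi(r)=\int_0^r(s-2u\xi m),\qquad \Psi(r)=\int_0^r(s-2u\xi\ell).$$
By (1) and (6),
$$y'=2\xi\Big(u\Big(L+\frac2dM\Big)-\Big(k+\frac2d\Big)n\xi\Big)=-k\Psi'-\frac2d\Phi'-\Big(k+\frac2d\Big)s ,$$
so that
$$y\le-k\Psi-\frac2d\Phi .\tag{9}$$
Since $n\xi=\omega\rho^*/\rho_\mu$, we also have
$$(n\xi)'=n(W_\mu c-1)-y' .\tag{10}$$
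Finally, (6) and the inequalities $M^2/n\ge n\xi^2+2\xi m$ and $L^2/n\ge k^2(n\xi^2+2\xi\ell)$ give
$$n\xi^2-\Big[\frac{|X|^2}\rho\Big]\le\Phi',\qquad n\xi^2-\frac1{k^2}\Big[\frac{|Y|^2}\rho\Big]\le\Psi' .\tag{11}$$

On $[0,R)$ we have $c>0$, because $R\le\mu$. By (5) and the concavity of the square root,
$$|\eta|\le\sqrt{\rho^2-4|X|^2}\le\rho c+\frac2c\Big(\rho\xi^2-\frac{|X|^2}\rho\Big),$$
where $c$ and $\xi$ are evaluated at $\mathsf r(x)$. Outside the plateaus, (5), (7), (11) and (2) now yield
$$M'\le n(W_\mu c-1)+q\,\Phi',\qquad \frac{L'}k\le n(W_\mu c-1)+\gamma\,\Psi',\tag{12}$$
with
$$q=\frac{2W_\mu}c=2+\frac{2d\mu}{\mu^2-r^2}.$$

On a plateau we have $u=0$. The right-hand sides of (12) are then at least $n(W_\mu-1)$ and $n(W_\mu^2-1)/\gamma$, respectively. By (5) and (8), the inequalities (12) remain true after integration over any plateau of level $t>\rho^*(R)$.

We integrate (12) and use (10). At every $r<R$ outside the plateaus, and so wherever $u(r)>0$, we get
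$$m\le y+q\,\Phi-\int_0^rq'\,\Phi,\qquad \ell\le y+\gamma\,\Psi .\tag{13}$$

*Fourth step: $\Phi$ and $\Psi$ are nonnegative.* Fix $R'<R$ and, for $r\le R'$, let
$$\vartheta(r)=\max_{[0,r]}\,\max(-\Phi,-\Psi)\ \ge0 .$$
By (9), $y\le C\vartheta$. Since $q'\ge0$, we also have $-\int_0^rq'\Phi\le q(R')\,\vartheta(r)$. Hence, at almost every point where $\Phi\le0$, (13) gives
$$\Phi'\ge-2u\xi m\ge-C\vartheta .$$
In the same way, $\Psi'\ge-C\vartheta$ a.e. where $\Psi\le0$. As $\Phi(0)=\Psi(0)=0$, it follows that $\vartheta(r)\le C\int_0^r\vartheta$, and Gronwall's lemma gives $\vartheta=0$.

By (9), $y\le0$ on $[0,R)$, and (4) follows by continuity. $\square$

## 3. A continuation principle

Fix $E\in[0,1)$ and $0<R_0<R_\infty\le\infty$. Let $U$ be continuous and nonincreasing on $[R_0,\infty)$, with limit $0$ at infinity, and put
$$A=U+E+1,\qquad B=U+E-1 .$$
The ratio $\tau$ of the lower to the upper component of a radial solution of $(H_0-U)\psi=E\psi$ obeys the Riccati equation
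$$\tau'+\frac{d-1}r\,\tau=B+A\tau^2 .\tag{14}$$
We suppose that (14) has a solution on $[R_0,R_\infty)$ such that:

- **(j)** $0<\tau\le1$.
- **(jj)** $\mu(R):=R/\tau(R)$ is nondecreasing and tends to $+\infty$ as $R\to R_\infty$.

For $R\in[R_0,R_\infty)$, define
$$U_R(r)=W_{\mu(R)}(r)-E\quad\text{if }r<R,\qquad U_R(r)=U(r)\quad\text{if }r\ge R .$$
The function $r/\mu$ solves (14) for the potential $W_\mu-E$. Subtracting the two Riccati equations at $r=R$, we find that the jump of $U_R$ is
$$U_R(R-)-U(R)=\frac{1/\mu-\tau'}{1+\tau^2}=\frac{\mu'}\mu\,\xi(R)\ \ge0 .\tag{15}$$
So $U_R$ is bounded, nonnegative and nonincreasing.

**Theorem 3.1.** *Under conditions (j)–(jj), $Q_{E,V}\ge0$ for every $V\prec U_{R_0}$.*

For bounded potentials the forms $Q_{E,V}$ are continuous on $H^1$. We introduce the critical coupling
$$g(R)=\sup\{g\ge0\ :\ Q_{E,gV}\ge0\text{ on }H^1\text{ for all }V\prec U_R\}.$$
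It is finite, and the supremum is attained. Every $V\prec U_R$ satisfies $V\le U_R(0)=1-E+d/\mu(R)$. Hence
$$g(R)\ge\frac{1-E}{1-E+d/\mu(R)},\qquad\text{so that}\qquad \liminf_{R\to R_\infty}g(R)\ge1 .\tag{16}$$

The next lemma follows the usual approach to optimization over classes of rearrangements, see [1].

**Lemma 3.2.** *Let $g=g(R)$. There are $V\prec U_R$ and a nonzero $\psi=(\varphi,\chi)\in H^1$ such that*
$$H_0\psi=(E+gV)\psi,\qquad Q_{E,gV}(\varphi)=0,\qquad \int V\rho=\int U_R\,\rho^*,\quad\text{where }\rho=|\psi|^2 .$$

*Proof.* Take $g_n\downarrow g$, $V_n\prec U_R$ and $\varphi_n$ with $\|\varphi_n\|_{H^1}=1$ and $Q_{E,g_nV_n}(\varphi_n)<0$. The forms $Q_{E,gV_n}$ are nonnegative and uniformly bounded on $H^1$, and $Q_{E,gV_n}(\varphi_n)\to0$. Put $\chi_n=D\varphi_n/(1+E+gV_n)$. The Cauchy–Schwarz inequality for these forms gives
$$f_n:=D\chi_n+(1-E-gV_n)\varphi_n\to0\quad\text{in }H^{-1}.$$

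Since $E<1$, we have $\liminf\int V_n|\varphi_n|^2>0$. On the other hand, for every $\delta>0$,
$$\int V_n|\varphi_n|^2\le\delta+\|(U_R-\delta)_+\|_{L^d}\,\|\varphi_n\|_{L^{2d/(d-1)}}^2 .$$
So $\varphi_n$ does not tend to zero in $L^{2d/(d-1)}$. By Lions' lemma [16, Lemma I.1], after translations and extraction of a subsequence, $\varphi_n\rightharpoonup\varphi\ne0$ in $H^1$. We may also assume that $V_n$ converges weakly-$*$ in $L^\infty$ to some $V\prec U_R$.

The sequence $(D+i)\chi_n-f_n$ is bounded in $L^2$. Thus $\chi_n$ is the sum of a bounded sequence of $H^1$ and a null sequence of $L^2$, and a subsequence converges in $L^2_{\rm loc}$ to some $\chi\in L^2$. In the limit,
$$D\varphi=(1+E+gV)\chi,\qquad D\chi=(E+gV-1)\varphi .$$
This gives $\psi\in H^1$, the eigenvalue equation, and $Q_{E,gV}(\varphi)=0$.

For any bounded $\widetilde V\ge0$ and $t\in[0,1]$, the potential $V_t=(1-t)V+t\widetilde V$ satisfies
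$$Q_{E,gV_t}(\varphi)=-gt\int(\widetilde V-V)\rho+O(t^2),\tag{17}$$
uniformly for $\widetilde V$ in bounded subsets of $L^\infty$. If $\widetilde V\prec U_R$, the left-hand side is nonnegative. So $V$ maximizes $\int\widetilde V\rho$ among all $\widetilde V\prec U_R$. By the Hardy–Littlewood theorem, this maximum is $\int U_R\,\rho^*$. $\square$

*Proof of Theorem 3.1.* Fix $R$ and write $\Delta_h=U_{R+h}-U_R$. As $h\downarrow0$, we have
$$\Delta_h=h\mu'\partial_\mu W_\mu+o(h)\ \text{ on }[0,R),\qquad \Delta_h=\frac{\mu'}\mu\,\xi(R)+o(1)\ \text{ on }[R,R+h),\tag{18}$$
uniformly in $r$, and $\Delta_h=0$ elsewhere. For $R'$ near $R$, there is also a constant $c_0>0$ such that
$$\int_{B_r}U_{R'}\ge c_0\min(r,R)^d\qquad\text{for all }r>0 .\tag{19}$$
As $R'\to R$ from either side, $\int_{B_r}|U_{R'}-U_R|=o(1)\min(r,R)^d$ uniformly in $r$. By (19), each of $U_R$ and $U_{R'}$ is majorized by $1+o(1)$ times the other. Hence $g(\cdot)$ is continuous.

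We claim that
$$g(R)\le1\quad\Longrightarrow\quad g(R+\varepsilon)\le g(R)+o(\varepsilon)\quad\text{as }\varepsilon\downarrow0 .\tag{20}$$

Let $g=g(R)\le1$, and take $V$ and $\psi$ from Lemma 3.2. By (j), $R\le\mu(R)$, so Proposition 2.1 applies with $P=U_R$. From (18), (1), (2) and an integration by parts,
$$\lim_{h\downarrow0}\frac1h\int_0^\infty\Delta_h\,\rho^*\,r^{d-1}dr=\frac{\mu'}\mu\Big(\omega(R)\frac{\rho^*(R)}{\rho_\mu(R)}-\int_0^R\omega'\,\frac{\rho^*}{\rho_\mu}\,dr\Big)=\frac{\mu'}\mu\int_0^R\omega\,\Big(\frac{\rho^*}{\rho_\mu}\Big)'dr\ \ge0 .$$
We can therefore choose $\widetilde V\prec U_{R+h}$ with $\int(\widetilde V-V)\rho\ge-o(h)$. Take $t=h^2$ and $\varepsilon=th=h^3$. Then (17) gives
$$Q_{E,gV_t}(\varphi)\le o(\varepsilon).\tag{21}$$

Next, $V_t\prec U_R+t\Delta_h$. For all $r>R$,
$$t\,|B_{\min(r,R+h)}\setminus B_R|\le|B_{\min(r,R+\varepsilon)}\setminus B_R|+o(\varepsilon).$$
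Since the jump (15) is nonnegative, (18) shows that
$$\int_{B_r}(t\Delta_h-\Delta_\varepsilon)\le o(\varepsilon)\min(r,R)^d\qquad\text{uniformly in }r>0 .$$
By (19), this implies
$$V_t\prec(1+o(\varepsilon))\,U_{R+\varepsilon}.\tag{22}$$

Finally, for $\delta>0$,
$$Q_{E,(g+\delta)V_t}(\varphi)\le Q_{E,gV_t}(\varphi)-\delta\int V_t|\varphi|^2 .$$
Here $\int V|\varphi|^2>0$, because $Q_{E,gV}(\varphi)=0$ and $\varphi\ne0$. By (21), the left-hand side is negative for some $\delta=o(\varepsilon)$. Together with (22), this proves (20).

Suppose that $g(R_0)<1$. A continuous function with nonpositive upper right Dini derivative is nonincreasing. So (20) implies $g(R)\le g(R_0)<1$ for all $R\in[R_0,R_\infty)$, which contradicts (16). Thus $g(R_0)\ge1$. $\square$

## 4. Proof of Theorem 1.1

By (i) and the behavior of $U$ at infinity, $U$ is nonincreasing and $U(r)\to+\infty$ as $r\to0$. Take $\varepsilon>0$ so small that $B(2\varepsilon)>0$, and let $\tau$ be the solution of (14) with $\tau(\varepsilon)=0$. We shall check (j)–(jj) on an interval $[R_0,R_\infty)$, where $R_0\to0$ as $\varepsilon\to0$.

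*First step: $\tau$ exists on $[\varepsilon,\infty)$.* We have $\tau=b/a$, where
$$a'=-Ab,\qquad b'+\frac{d-1}r\,b=Ba,\qquad a(\varepsilon)=1,\quad b(\varepsilon)=0 .$$
Suppose that $a$ has a first zero $r_1$. Extend $a$ by $1$ on $[0,\varepsilon]$ and replace it by $0$ beyond $r_1$. An integration by parts gives
$$\int_0^\infty\Big(\frac{a'^2}A-Ba^2\Big)r^{d-1}dr=-\int_0^\varepsilon B\,r^{d-1}dr<0 .$$
After mollification, this contradicts (iii).

*Second step: $\tau\le1$.* The angle $\theta=\arctan\tau$ satisfies
$$\theta'=U+E-\cos2\theta-\frac{\nu_c}r\sin2\theta .$$
Suppose that $\theta(r_2)>\pi/4$, and let $r_1<r_2$ be the last point where $\theta=\pi/4$. Then $\theta'(r_1)\ge0$, that is, $r_1(U(r_1)+E)\ge\nu_c$. By (ii), $\theta'\ge-\cos2\theta$ on $[r_1,\infty)$. So $\theta$ reaches $\pi/2$ at a finite radius, contrary to the first step.

*Third step: $\tau/r$ is nonincreasing beyond a small radius.* Put
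$$G=r\Big(\frac\tau r\Big)'=B+A\tau^2-\frac{d\,\tau}r,\qquad K=rU'+2A\sin^2\theta .$$
Differentiating $G$, we find
$$rG'=(2rA\tau-d)\,G+(1+\tau^2)\,K .\tag{23}$$

We have $G(\varepsilon)>0$. If $G>0$ on $[\varepsilon,r_1)$ with $r_1>2\varepsilon$, then $\tau(2\varepsilon)\le2\varepsilon/r_1$ by the second step. But $(r^{d-1}\tau)'\ge r^{d-1}B$ gives $\tau(2\varepsilon)\ge2^{1-d}\varepsilon B(2\varepsilon)$. Hence $G$ has a first zero $R_0$, and
$$R_0\le\max\Big(2\varepsilon,\ \frac{2^d}{B(2\varepsilon)}\Big)\longrightarrow0\qquad\text{as }\varepsilon\to0 .$$
Clearly $\tau(R_0)>0$. Let $R_\infty$ be the first zero of $\tau$ after $R_0$, or $+\infty$ if there is none.

We show that $G\le0$ on $[R_0,R_\infty)$, by a Riccati argument of the kind used for level ordering in [4]. Otherwise $G$ passes from $0$ to a positive value, and (23) shows that there is a point of $(R_0,R_\infty)$ where $G>0$ and $K>0$. As long as both inequalities hold, we have $r\tau'>\tau>0$. Since $\theta\le\pi/4$, it follows that
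$$r\,(A\sin^2\theta)'=\sin^2\theta\,\Big(rU'+2A\cos^2\theta\ \frac{r\tau'}\tau\Big)\ge K\sin^2\theta>0 .$$
With (i), this shows that $K$ increases. By (23), $G$ cannot vanish while $K>0$. So both inequalities persist for all larger radii. Then $\tau/r$ increases forever, which contradicts $\tau\le1$.

Thus $\mu=r/\tau$ is nondecreasing on $[R_0,R_\infty)$. It tends to $+\infty$ at $R_\infty$, because either $\tau(R_\infty)=0$, or $R_\infty=\infty$ and $\mu\ge r$. Conditions (j)–(jj) are satisfied.

*Fourth step: conclusion.* Let $V\prec U$, $\delta\in(0,1)$ and $V_\delta=(1-\delta)\min(V,1/\delta)$. Choose $r_\delta$ with $U(r_\delta)\ge1/\delta$. Then take $\varepsilon$ so small that
$$R_0\le r_\delta,\qquad \int_{B_{R_0}}U\le\delta\int_{B_{r_\delta}}U .$$
On $B_{r_\delta}$ we have $U_{R_0}\ge1/\delta$. For $r\ge r_\delta$ we have $\int_{B_r}U_{R_0}\ge(1-\delta)\int_{B_r}U$. Hence $V_\delta\prec U_{R_0}$, and Theorem 3.1 gives $Q_{E,V_\delta}\ge0$. Letting $\delta\to0$ with $\varphi\in C_c^\infty$ fixed, we obtain $Q_{E,V}(\varphi)\ge0$ by dominated convergence.

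For the last assertion of the theorem, note that $\lambda_1(U)\le1$ and that (iii) holds for every $E\in[0,1)$ with $E\le\lambda_1(U)$. $\square$

## 5. Applications and remarks

Assumption (iii) can be checked with a supersolution of (14). Indeed, for a smooth compactly supported radial function $a$ and a constant $\tau$,
$$\int_0^\infty\Big(\frac{|a'|^2}A-B|a|^2\Big)r^{d-1}dr=\int_0^\infty\Big(\frac{|a'+A\tau a|^2}A+\Big(\frac{(d-1)\tau}r-B-A\tau^2\Big)|a|^2\Big)r^{d-1}dr .$$
Taking $\tau^2=(1-E)/(1+E)$, we see that
$$\text{(iii) holds with }E=\sqrt{1-\nu^2/\nu_c^2}\quad\text{whenever}\quad U\le\frac\nu r,\quad 0<\nu\le\nu_c .\tag{24}$$

### 5.1. Molecules with screened nuclei

We call *screening function* a nonnegative, bounded, convex and nonincreasing function $Z\in C^1(0,\infty)$, $Z\not\equiv0$. In dimension three, Poisson's equation shows that $Z(r)/r$ is then the potential of a point nucleus of charge $Z(0+)$ surrounded by a spherical electron cloud of no greater charge. Every such cloud with a density arises in this way. The Yukawa and Thomas–Fermi potentials are examples. In dimension two, the potential $\nu\big(r^{-1}-(r^2+h^2)^{-1/2}\big)$ of an impurity screened by a metallic gate is of this form too.

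**Theorem 5.1.** *Let $Z_1,\dots,Z_J$ be screening functions with $\sum_jZ_j(0+)\le\nu_c$. For all $x_1,\dots,x_J\in\mathbb R^d$,*
$$\lambda_1\Big(\sum_{j=1}^J\frac{Z_j(|x-x_j|)}{|x-x_j|}\Big)\ \ge\ \lambda_1\Big(\sum_{j=1}^J\frac{Z_j(|x|)}{|x|}\Big).$$
*Likewise, let $U=Z(r)/r$, where $Z$ is a screening function with $Z(0+)\le\nu_c$. Then $\lambda_1(\pi*U)\ge\lambda_1(U)$ for every probability measure $\pi$ on $\mathbb R^d$.*

*Proof.* In the first case, put $Z=\sum_jZ_j$ and $U=Z(r)/r$. In both cases the potential on the left is majorized by $U$, since the integral of a translate of a radial nonincreasing function over $\Omega$ is at most the integral of that function over $\Omega^*$.

The function $rU'=Z'-U$ is nondecreasing, which is (i). The function $Z(r)+Er$ is convex and its limit at $0$ is at most $\nu_c$, which gives (ii) for every $E$. By (24) and the first part of Theorem 1.1, $\lambda_1(U)\ge0$. The second part of Theorem 1.1 then applies. $\square$

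For $d=3$ and constant $Z$, this is the inequality conjectured in [12] and proved in [2].

### 5.2. Keller's problem in weak $L^p$

For $p>1$, we use on $L^{p,\infty}(\mathbb R^d)$ the norm
$$\|V\|_{p,\infty}=\sup_{0<|\Omega|<\infty}\ \frac{\int_\Omega|V|\,dx}{\int_{\Omega^*}|x|^{-d/p}\,dx}.$$
It is a constant multiple of the usual norm $\sup_\Omega|\Omega|^{1/p-1}\int_\Omega|V|$.

**Theorem 5.2.** *Let $d\le p<\infty$, and let $\nu>0$ be such that $\lambda_1(\nu|x|^{-d/p})\ge0$. Then*
$$\min\big\{\lambda_1(V)\ :\ V\ge0,\ \|V\|_{p,\infty}\le\nu\big\}=\lambda_1\big(\nu|x|^{-d/p}\big).$$
*More generally, if $V_1,\dots,V_J\ge0$ and $V_j\in L^{p_j,\infty}$ with $d\le p_j<\infty$, then*
$$\lambda_1\Big(\sum_jV_j\Big)\ \ge\ \lambda_1\Big(\sum_j\|V_j\|_{p_j,\infty}\,|x|^{-d/p_j}\Big)$$
*whenever the right-hand side is nonnegative.*

*Proof.* We may assume that the $V_j$ are not all zero. Let $U=\sum_j\|V_j\|_{p_j,\infty}\,r^{-d/p_j}$. Then $\sum_jV_j\prec U$, and both $rU'$ and $rU$ are nondecreasing. So (i) holds, and (ii) holds for every $E\ge0$. We conclude by Theorem 1.1. $\square$

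By Theorem 1.1, both the sign condition and the optimal value are determined by the one-dimensional inequality (iii).

As a by-product we obtain sharp Hardy-type inequalities which are invariant under rearrangement of the weight. Let $\nu_p$ be the largest $\nu$ for which (iii) holds with $E=0$ and $U=\nu r^{-d/p}$. Then, for all $V\ge0$ with $\|V\|_{p,\infty}\le\nu_p$,
$$\int_{\mathbb R^d}V|\varphi|^2\,dx\ \le\ \int_{\mathbb R^d}\frac{|\sigma\cdot\nabla\varphi|^2}{1+V}\,dx+\int_{\mathbb R^d}|\varphi|^2\,dx,\qquad \varphi\in C_c^\infty(\mathbb R^d,\mathbb C^N),$$
and $\nu_p$ cannot be increased. The case $p=d=3$, $V=1/|x|$ is the critical inequality of [9].

### 5.3. Limits of the method

Conditions (i) and (ii) were used only to obtain (j) and (jj). Theorem 3.1 applies to any other profile for which these can be verified.

Condition (j) says that the upper component of the radial solution dominates the lower one. It enters through the sign of $c$ in (12), and it fails at large distances for a ground state of negative energy.

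Condition (jj) makes $U_R$ nonincreasing and gives the right sign to the derivative in (20). It fails for a square well, inside which $\tau/r$ increases. Whether $\lambda_1(V)\ge\lambda_1(V^*)$ holds for all $V\ge0$ is therefore not decided here.
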